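\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\na}{\nabla}

\title{A short proof of global attraction for a nonrelativistic particle in a scalar wave field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An extended nonrelativistic particle moves in a confining potential and interacts with a scalar wave field in $\R^3$. Under the Wiener condition on the charge density, Komech, Kopylova and Spohn proved that the system approaches the set of stationary states, provided that the particle stays in a plane and the initial fields are smooth and decaying. We give a short proof which needs neither proviso. It rests on the Plancherel identity and on the fact that a $C^1$ map of the line which preserves Lebesgue measure is affine. Far field expansions and Tauberian theorems are not used. We also give a direct proof of their second theorem, on the rate of convergence and the scattering asymptotics, without the loss of $\varepsilon$ in the exponents.
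\end{abstract}

\section{Introduction}

Let a particle have position $q\in\R^3$, momentum $p$ and charge density $\rho_q(x):=\rho(x-q)$. Its interaction with a real wave field $(\vp,\pi)$ and an external potential $V$ is described by
\begin{equation}\label{sys}
\dot\vp=\pi,\qquad \dot\pi=\Delta\vp-\rho_q,\qquad
\dot q=p,\qquad \dot p=-\na V(q)+\langle\vp,\na\rho_q\rangle,
\end{equation}
where $\langle u,v\rangle=\int_{\R^3}uv\,dx$. The energy of this system is
\begin{equation}\label{ham}
\mathcal H=\frac12\int\big(|\pi|^2+|\na\vp|^2\big)\,dx+\langle\vp,\rho_q\rangle+\frac12p^2+V(q).
\end{equation}
With the Coulomb field $s_q=-\frac1{4\pi|x|}*\rho_q$, the stationary states form the set
\[
\cS=\{S_q=(s_q,0,q,0):\ q\in Z\},\qquad Z=\{q\in\R^3:\ \na V(q)=0\}.
\]
Our standing assumptions are those of \cite{KKS}:
\begin{gather}
V\in C^2(\R^3),\qquad V(q)\to\infty\ \text{ as }\ |q|\to\infty,\label{P}\\
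\rho\in C_0^\infty(\R^3)\ \text{ is real and radial},\qquad \rho(x)=0\ \text{ for }\ |x|\ge R_\rho,\label{C}\\
\hat\rho(k):=\int e^{-ik\cdot x}\rho(x)\,dx\ne0\quad\text{for all }k\in\R^3.\label{W}
\end{gather}
The last one is the Wiener condition.

The main theorem of Komech, Kopylova and Spohn \cite[Theorem 2.3]{KKS} says that a solution $Y(t)=(\vp(t),\pi(t),q(t),p(t))$ tends to $\cS$ in local energy seminorms as $t\to\pm\infty$. It has two further hypotheses. The particle must move in a plane,
\begin{equation}\label{plane}
q^3(t)=0,\qquad t\in\R,
\end{equation}
and the initial fields $\vp_0\in C^2$, $\pi_0\in C^1$ must obey
\begin{equation}\label{decay}
|\na\vp_0|+|\pi_0|+|x|\big(|\na\na\vp_0|+|\na\pi_0|\big)=\cO(|x|^{-\sigma}),\qquad\sigma>3/2.
\end{equation}
Whether \eqref{plane} can be dropped is left open there. Their second theorem \cite[Theorem 2.4]{KKS} concerns solutions which tend to a nondegenerate minimum of $V$. For initial fields with weight $(1+|x|)^\al$, $\al>1$, it gives the rate $t^{-\al+\varepsilon}$ and scattering asymptotics.

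We reprove both theorems. In each case the simpler argument gives a little more.
\medskip

\noindent I. The attraction holds for every solution of finite energy, without \eqref{plane} and \eqref{decay}.
\smallskip

\noindent II. The rate is $t^{-\al}$, and the limit may be any nondegenerate critical point of $V$.
\medskip

We first recall the earlier work. Attraction to stationary states for a relativistic particle is due to Komech, Spohn and Kunze \cite{KSK} for the scalar field, and to Komech and Spohn \cite{KS} for the Maxwell field; see the accounts in \cite{Sp,KKsurvey}. For that particle in the scalar field, Imaykin \cite{Im} has shown that local seminorms cannot be replaced by the energy norm. Asymptotic stability of the stable stationary states of \eqref{sys} was established by Kopylova and Komech \cite{KK16}.

The proofs of attraction under \eqref{W} that we know, including that of \cite{KKS}, follow the scheme of \cite{KSK}. One expands the Li\'enard--Wiechert potential in the wave zone, estimates the Kirchhoff integral by means of \eqref{decay}, and bounds the energy flux through large spheres. The amplitude radiated in a direction $\om$ is then turned into a convolution by the substitution
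\begin{equation}\label{theta}
\theta=s-\om\cdot q(s),
\end{equation}
and the Wiener--Pitt Tauberian theorem yields $\ddot q\to0$. Finally, the limit states are identified using continuity of the flow in the local topology. For a particle faster than the waves, the map \eqref{theta} need not be invertible. Hypothesis \eqref{plane} supplies an open set of directions for which it is.

Our method keeps the principle that only finite energy can be radiated, and it keeps the phase \eqref{theta}, but it needs none of the steps just listed. We apply the Plancherel identity to the Duhamel formula. This gives an $L^2$ bound, in which $\hat\rho$ can simply be divided out on compact sets. Next, instead of inverting \eqref{theta}, we push Lebesgue measure forward by it, which is possible at any speed. For a limit of time shifts of $q$, the $L^2$ bound forces the image measure to have constant density. A $C^1$ map with this property is affine, so the limiting particle is at rest. One more use of the Duhamel formula completes the proof.

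Several ingredients come from elsewhere. It is classical that radiation is governed by the Fourier transform of the source on the light cone \cite{Go,DW}. Omega-limit trajectories, combined with a Fourier bound derived from the energy, were used by A.~I.~Komech and A.~A.~Komech for Klein--Gordon models \cite{KK07,KK09}. For the rate we reduce \eqref{sys} to an equation with memory for $q$, a familiar device in such models \cite{BdB,Sp}, and we invert its linear part by the argument of \cite{KK16}. This reduction replaces the nonlinear Huygens principle of \cite{KKS} and the decay theory of the full linearized system. No result of these papers is assumed below.

Section \ref{s2} contains the notation, the energy bound and the statements. The attraction is proved in Sections \ref{s3}--\ref{s5}. Sections \ref{s6} and \ref{s7} are needed only for the second theorem.

\section{Dynamics and main results}\label{s2}

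Let $\dot H^1=\{\vp\in L^6(\R^3):\na\vp\in L^2\}$ and $B_R=\{x\in\R^3:|x|\le R\}$.

\begin{definition}
i) $\cF=\dot H^1\oplus L^2$ is the real Hilbert space of fields $F=(\vp,\pi)$ with $\|F\|^2=\|\na\vp\|_{L^2}^2+\|\pi\|_{L^2}^2$. The phase space is $\cE=\cF\oplus\R^3\oplus\R^3$.

ii) For $Y=(F,q,p)$ and $R>0$, the local energy seminorms are
\[
\|F\|_R=\|\vp\|_{H^1(B_R)}+\|\pi\|_{L^2(B_R)},\qquad \|Y\|_R=\|F\|_R+|q|+|p|.
\]
We write $\cE_F$ for $\cE$ with the metrizable topology given by these seminorms.

iii) For $\al\in\R$, the weighted norms are
\[
\|F\|_{\cF_\al}=\|(1+|x|)^\al\na\vp\|_{L^2}+\|(1+|x|)^\al\pi\|_{L^2},\qquad
\|Y\|_{\cE_\al}=\|F\|_{\cF_\al}+|q|+|p|.
\]
\end{definition}

Sobolev's inequality gives $\|F\|_R\le C_R\|F\|$. The free wave group
\[
W(t)=\begin{pmatrix}\dot K(t)&K(t)\\ \Delta K(t)&\dot K(t)\end{pmatrix},\qquad
K(t)=\frac{\sin (t\sqrt{-\Delta})}{\sqrt{-\Delta}},
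\]
is unitary on $\cF$. Its entries are convolutions with distributions supported on the sphere $|x|=|t|$ (the strong Huygens principle). In particular,
\begin{equation}\label{huy}
\|W(t)F\|_R=0\qquad\text{if }\ \operatorname{supp}F\subset B_{R'}\ \text{ and }\ t>R+R'.
\end{equation}
Since compactly supported fields are dense in $\cF$, it follows that
\begin{equation}\label{led}
\lim_{t\to\infty}\|W(t)F\|_R=0,\qquad F\in\cF,\quad R>0.
\end{equation}

The next lemma is standard (cf.\ \cite[Lemma 2.1]{KSK}).

\begin{lemma}\label{exist}
Assume \eqref{P} and \eqref{C}. For each $Y_0\in\cE$, system \eqref{sys} has a unique solution $Y=(F,q,p)\in C(\R,\cE)$ with $Y(0)=Y_0$, and
\begin{equation}\label{bound}
\sup_{t\in\R}\big(\|F(t)\|+|q(t)|+|\dot q(t)|+|\ddot q(t)|\big)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The system is a perturbation of the free wave equation by terms which are Lipschitz on bounded subsets of $\cE$. The contraction principle gives a unique local solution, which continues as long as it stays bounded. Its field satisfies the Duhamel formula
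\begin{equation}\label{duh}
W(-t)F(t)=F(0)-\int_0^tW(-s)(0,\rho_{q(s)})\,ds.
\end{equation}
Hence $\frac d{dt}\frac12\|F\|^2=-\langle\pi,\rho_q\rangle$. By \eqref{sys}, the remaining terms of \eqref{ham} have total derivative $\langle\pi,\rho_q\rangle$, so $\mathcal H$ is conserved. Together with \eqref{P} and $|\langle\vp,\rho_q\rangle|\le C\|\na\vp\|_{L^2}$, this bounds $F$, $q$ and $p$. The last equation in \eqref{sys} then bounds $\ddot q$.
\end{proof}

The main theorem is as follows. It contains \cite[Theorem 2.3]{KKS}.

\begin{theorem}\label{T1}
Assume \eqref{P}--\eqref{W}, and let $Y\in C(\R,\cE)$ be any solution of \eqref{sys}.

i) As $t\to\pm\infty$, we have $\dot q(t)\to0$, $\ddot q(t)\to0$, and $Y(t)\to\cS$ in $\cE_F$.

ii) If $\cS$ is discrete, there are $q_\pm\in Z$ such that $Y(t)\to S_{q_\pm}$ in $\cE_F$ as $t\to\pm\infty$.
\end{theorem}

The second theorem contains \cite[Theorem 2.4]{KKS}.

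\begin{theorem}\label{T2}
Assume \eqref{P}--\eqref{W}, and let $Y\in C(\R,\cE)$ be a solution with $\|Y(0)\|_{\cE_\al}<\infty$ for some $\al>1$. Suppose that $q(t)\to q_+\in Z$ as $t\to\infty$, and that the Hessian $d^2V(q_+)$ is invertible. Then, as $t\to\infty$:

i) $\|Y(t)-S_{q_+}\|_{\cE_{-\al}}=\cO(t^{-\al})$;

ii) $F(t)=(s_{q_+},0)+W(t)\Phi_++r(t)$, where $\Phi_+\in\cF$ and $\|r(t)\|=\cO(t^{1-\al})$.
\end{theorem}

Changing the signs of $t$, $\pi$ and $p$ preserves \eqref{sys}, so we treat only $t\to+\infty$. From now on we assume \eqref{P}--\eqref{W}, fix a solution, and put
\[
\bar q=\sup_{t\in\R}|q(t)|,\qquad L=\bar q+R_\rho.
\]

\section{The radiation bound}\label{s3}

Let $\cB$ be the set of real Schwartz functions on $\R$ whose Fourier transforms have compact support. It is dense in the real Schwartz space. Let $\Sp$ be the unit sphere in $\R^3$.

\begin{pro}\label{rad}
For every $f\in\cB$, the function
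\begin{equation}\label{g}
g(\om,t)=\int_0^\infty f'\big(s-\om\cdot q(s)-t\big)\,ds
\end{equation}
belongs to $L^2(\Sp\times\R)$.
\end{pro}

\begin{proof}
The map $(\vp,\pi)\mapsto\hat\pi-i|k|\hat\vp$ is bounded from $\cF$ to $L^2$, and it turns $W(t)$ into multiplication by $e^{-i|k|t}$. Apply it to \eqref{duh} at $t=T$. Since $\|F(T)\|$ is bounded, we get
\begin{equation}\label{J}
\sup_{T>0}\|\hat\rho J_T\|_{L^2(\R^3)}<\infty,\qquad
J_T(k):=\int_0^Te^{i(|k|s-k\cdot q(s))}\,ds.
\end{equation}
Let $g_T$ be the integral \eqref{g} taken over $[0,T]$. Its Fourier transform in $t$ is
\[
-i\lambda\hat f(-\lambda)\int_0^Te^{-i\lambda(s-\om\cdot q(s))}\,ds,
\]
which has modulus $|\lambda\,\hat f(|\lambda|)\,J_T(|\lambda|\om)|$. As $\hat f$ has compact support, \eqref{W} gives $|\hat f(|k|)|\le C_f|\hat\rho(k)|$. By the Plancherel identity and polar coordinates $k=|\lambda|\om$,
\[
\int_{\Sp}\int_\R|g_T|^2\,dt\,d\om
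=\frac1\pi\int_{\R^3}|\hat f(|k|)J_T(k)|^2\,dk
\le C_f^2\|\hat\rho J_T\|_{L^2}^2.
\]
Since $q$ is bounded, $g_T\to g$ pointwise as $T\to\infty$. Now use \eqref{J} and Fatou's lemma.
\end{proof}

\section{Relaxation of the velocity}\label{s4}

The following lemma is what allows arbitrary speeds. We write $|E|$ for Lebesgue measure.

\begin{lemma}\label{rigid}
Let $\theta\in C^1(\R)$, with $\theta(s)-s$ bounded. If $\int_\R f'(\theta(s))\,ds=0$ for all $f\in\cB$, then $\theta'\equiv1$.
\end{lemma}

\begin{proof}
The measure $\mu(E)=|\theta^{-1}(E)|$ is tempered, because $\theta(s)-s$ is bounded. By hypothesis its distributional derivative vanishes on the dense set $\cB$. Hence $\mu(E)=c|E|$ with a constant $c>0$. For every compact interval $I$ we have $I\subset\theta^{-1}(\theta(I))$, so
\begin{equation}\label{expand}
|I|\le c\,|\theta(I)|\le c\,|I|\max_I|\theta'|.
\end{equation}
Shrinking $I$ to a point shows that $\theta'$ has no zeros. Thus $\theta$ is strictly monotone, and the first inequality in \eqref{expand} is an equality for every $I$. So $\theta$ is affine. Its slope is $1$ because $\theta(s)-s$ is bounded.
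\end{proof}

\begin{pro}\label{relax}
The velocity $\dot q(t)$ tends to zero as $t\to\infty$.
\end{pro}

\begin{proof}
Let $t_n\to\infty$. By \eqref{bound} and the Arzel\`a--Ascoli theorem, along a subsequence $q(t_n+\cdot)$ converges in $C^1_{\rm loc}(\R)$ to a bounded function $Q\in C^1(\R,\R^3)$. It is enough to show that $\dot Q(0)=0$.

Take $f\in\cB$ and the corresponding function \eqref{g}. By dominated convergence,
\[
g(\om,t_n+t)=\int_{-t_n}^\infty f'\big(s-\om\cdot q(t_n+s)-t\big)\,ds
\ \longrightarrow\ \int_\R f'\big(s-\om\cdot Q(s)-t\big)\,ds=:G(\om,t),
\]
and $G$ is continuous. Fatou's lemma and Proposition \ref{rad} give
\[
\|G\|_{L^2(\Sp\times[0,1])}\le\liminf_{n\to\infty}\|g\|_{L^2(\Sp\times[t_n,t_n+1])}=0.
\]
Hence $G(\om,0)=0$ for every $\om\in\Sp$ and every $f\in\cB$. Lemma \ref{rigid} with $\theta(s)=s-\om\cdot Q(s)$ yields $\om\cdot\dot Q\equiv0$ for every $\om$, that is, $\dot Q\equiv0$.
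\end{proof}

\section{Attraction to stationary states}\label{s5}

We can now prove Theorem \ref{T1}. Let $|b|\le\bar q$. Since $\Delta s_b=\rho_b$, the Duhamel formula for $F-(s_b,0)$ reads
\begin{equation}\label{duhb}
F(t)-(s_b,0)=W(t)\big[F(0)-(s_b,0)\big]+\int_0^tW(\tau)\big(0,\rho_b-\rho_{q(t-\tau)}\big)\,d\tau.
\end{equation}
The source $\rho_b-\rho_{q(t-\tau)}$ is supported in $B_L$, and its $L^2$ norm is at most $C|q(t-\tau)-b|$. So \eqref{huy} gives, for $t\ge R+L$,
\begin{equation}\label{loc}
\|F(t)-(s_b,0)\|_R\le\big\|W(t)\big[F(0)-(s_b,0)\big]\big\|_R+C_R\int_0^{R+L}|q(t-\tau)-b|\,d\tau.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
i) Given $t_n\to\infty$, pass to a subsequence along which $q(t_n)$ has a limit $b$. By Proposition \ref{relax}, $q(t_n+t)\to b$ and $p(t_n+t)\to0$ uniformly for bounded $t$. Then \eqref{loc} and \eqref{led} show that $\|Y(t_n+t)-(s_b,0,b,0)\|_R\to0$ for every $R$, uniformly in $t\in[0,1]$. By parity, $\langle s_b,\na\rho_b\rangle=0$. The last equation in \eqref{sys} therefore gives
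\[
\ddot q(t_n+t)\to-\na V(b)\qquad\text{uniformly in }t\in[0,1].
\]
The integral of the left side over $[0,1]$ is $\dot q(t_n+1)-\dot q(t_n)$, which tends to zero. Hence $b\in Z$. Thus every sequence $t_n\to\infty$ has a subsequence along which $\ddot q(t_n)\to0$ and $Y(t_n)$ converges in $\cE_F$ to a point $S_b\in\cS$. This proves i).

ii) The limit points $b$ form the set $\bigcap_{T>0}\overline{q([T,\infty))}\subset Z$. It is connected, being a decreasing intersection of compact connected sets. If $\cS$ is discrete, so is $Z$, because $q\mapsto S_q$ is continuous and injective. Then there is just one limit point $q_+$, and the proof of i) gives $Y(t)\to S_{q_+}$.
\end{proof}

\section{Linearization of the particle equation}\label{s6}

We turn to Theorem \ref{T2} and assume its hypotheses. A translation replaces the weighted norms by equivalent ones, so we take $q_+=0$. We first bound the free term in \eqref{duhb}. The first estimate below is known \cite[Proposition 2.1]{Ko}.

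\begin{lemma}\label{free}
For $t\ge0$, $\Phi\in\cF$ and $|b|\le\bar q$,
\[
\|W(t)\Phi\|_{\cF_{-\al}}\le C(1+t)^{-\al}\|\Phi\|_{\cF_\al},\qquad
\|W(t)(s_b,0)\|_{\cF_{-\al}}\le C(1+t)^{-\al}.
\]
\end{lemma}

\begin{proof}
For $t\le2L$ both bounds follow from unitarity. For $t>2L$, unitarity and the size of the weight take care of the region $|x|\ge t/2$. It remains to consider $|x|<t/2$.

Let $\Phi=(\Phi_1,\Phi_2)$ and $v=\na\Phi_1$. The gradient of the first component of $W(t)\Phi$, and the second component, are
\[
\dot K(t)v+\na K(t)\Phi_2\qquad\text{and}\qquad K(t)\operatorname{div}v+\dot K(t)\Phi_2.
\]
As operators on arbitrary $(v,\Phi_2)\in L^2(\R^3,\R^4)$, these are Fourier multipliers bounded uniformly in $t$, with kernels supported on $|x|=t$. Their values in $|x|<t/2$ do not change if we multiply $(v,\Phi_2)$ by the indicator of $\{|x|>t/2\}$. The product has $L^2$ norm at most $(1+t/2)^{-\al}\|\Phi\|_{\cF_\al}$, which gives the first bound.

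By \eqref{huy}, the derivative $\frac d{d\tau}W(\tau)(s_b,0)=W(\tau)(0,\rho_b)$ vanishes on $B_{t/2}$ for all $\tau\ge t$. In view of \eqref{led}, $W(t)(s_b,0)$ itself vanishes on $B_{t/2}$. This gives the second bound.
\end{proof}

Since $\rho$ is radial, we may write $\hat\rho(k)=a(|k|)$. The Plancherel identity gives
\begin{equation}\label{kappa}
\langle K(\tau)\partial_i\rho,\partial_j\rho\rangle=\kappa(\tau)\delta_{ij},\qquad
\kappa(\tau)=\frac1{6\pi^2}\int_0^\infty\lambda^3|a(\lambda)|^2\sin(\lambda\tau)\,d\lambda.
\end{equation}
By \eqref{huy}, $\kappa(\tau)=0$ for $\tau>2R_\rho$. Put $A=d^2V(0)$ and
\[
(\cL q)(t)=\ddot q(t)+Aq(t)+\int_0^{2L}\kappa(\tau)\big[q(t)-q(t-\tau)\big]\,d\tau,\qquad t\in\R.
\]
This function is bounded, by \eqref{bound}.

\begin{lemma}\label{memory}
As $t\to\infty$,
\begin{equation}\label{mem}
|(\cL q)(t)|\le Ct^{-\al}+o(1)\max_{[t-2L,\,t]}|q|.
\end{equation}
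\end{lemma}

\begin{proof}
Fix $t\ge2L$, take $b=q(t)$ in \eqref{duhb}, and pair the first component with $\na\rho_b$. Since $\langle s_b,\na\rho_b\rangle=0$, the left side gives $\ddot q(t)+\na V(q(t))$. The free term gives $\cO(t^{-\al})$, by an integration by parts and Lemma \ref{free}. In the integral only $\tau\le2L$ contributes, by \eqref{huy}. Translating by $b$, we obtain
\[
\ddot q(t)+\na V(q(t))=\cO(t^{-\al})+\int_0^{2L}\big\langle K(\tau)(\rho-\rho_{z(\tau)}),\na\rho\big\rangle\,d\tau,
\qquad z(\tau)=q(t-\tau)-q(t).
\]
In $L^2$ we have $\rho-\rho_z=z\cdot\na\rho+\cO(|z|^2)$, and $K(\tau)$ has norm at most $\tau$. So the integrand is $\kappa(\tau)z(\tau)+\cO(|z(\tau)|^2)$. As $\na V(q)=Aq+o(|q|)$ and $q(t)\to0$, \eqref{mem} follows.
\end{proof}

\begin{lemma}\label{green}
We have $q=\Gamma*\cL q$, where $\Gamma$ is a matrix function on $\R$ such that $|\Gamma(t)|\le C_N(1+|t|)^{-N}$ for every $N$.
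\end{lemma}

\begin{proof}
We argue as in \cite[Section 4]{KK16}. The operator $\cL$ is the Fourier multiplier
\[
M(\lambda)=A-\lambda^2+\int_0^{2L}\kappa(\tau)(1-e^{-i\lambda\tau})\,d\tau,\qquad\lambda\in\R.
\]
Inverting the sine transform \eqref{kappa}, we find that the imaginary part of the integral equals $\lambda^3|a(|\lambda|)|^2/(12\pi)$. By \eqref{W} it is nonzero for $\lambda\ne0$. Since $A$ has real spectrum, $M(\lambda)$ is invertible for these $\lambda$, and $M(0)=A$ is invertible by hypothesis.

The integral and each of its derivatives in $\lambda$ are bounded. Hence $M^{-1}$ is smooth, and it and each of its derivatives are $\cO(\lambda^{-2})$ at infinity. Its inverse Fourier transform $\Gamma$ therefore has the stated decay. Finally, $q$ and $\cL q$ are bounded, and $\hat q=M^{-1}\widehat{\cL q}$ as tempered distributions. This is the asserted identity.
\end{proof}

\section{Rate of convergence and scattering}\label{s7}

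\begin{proof}[Proof of Theorem \ref{T2}]
i) Let $w(t)=(1+\max(t,0))^\al$. By \eqref{mem} and the boundedness of $\cL q$, for each $\eta>0$ there is a constant $C_\eta$ such that
\[
|(\cL q)(t)|\le\frac{C_\eta}{w(t)}+\eta\max_{[t-2L,\,t]}|q|,\qquad t\in\R.
\]
For $N\ge1$, the truncated weight $w_N=\min(w,N)$ satisfies $w_N(t)\le(1+|t-s|)^\al w_N(s)$, and $m_N:=\sup_\R w_N|q|$ is finite. Lemma \ref{green} gives
\[
m_N\le\gamma\sup_\R w_N|\cL q|\le\gamma\big(C_\eta+\eta(1+2L)^\al m_N\big),\qquad
\gamma:=\int_\R(1+|t|)^\al|\Gamma(t)|\,dt.
\]
Choose $\eta$ so that $\gamma\eta(1+2L)^\al\le1/2$. Then $m_N\le2\gamma C_\eta$ for all $N$, and hence
\begin{equation}\label{qrate}
|q(t)|\le C(1+t)^{-\al},\qquad t\ge0.
\end{equation}
By \eqref{mem}, $\ddot q$ obeys the same bound. So does $p=\dot q$, because $|\dot q(t)|\le|q(t+1)-q(t)|+\max_{[t,t+1]}|\ddot q|$. For the field, we use \eqref{duhb} with $b=0$, Lemma \ref{free} and \eqref{qrate}:
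\[
\|F(t)-(s_0,0)\|_{\cF_{-\al}}\le\frac C{(1+t)^\al}+C\int_0^t\frac{d\tau}{(1+\tau)^\al(1+t-\tau)^\al}.
\]
The right side is $\cO(t^{-\al})$ since $\al>1$.

ii) This last step is the same as in \cite{KK16,KKS}. By \eqref{duhb} with $b=0$, the required decomposition holds with
\begin{align*}
\Phi_+&=F(0)-(s_0,0)+\int_0^\infty W(-s)(0,\rho-\rho_{q(s)})\,ds,\\
r(t)&=-\int_t^\infty W(t-s)(0,\rho-\rho_{q(s)})\,ds.
\end{align*}
By unitarity and \eqref{qrate}, both integrands have norm at most $C(1+s)^{-\al}$ in $\cF$. Hence $\Phi_+\in\cF$ and $\|r(t)\|=\cO(t^{1-\al})$.
\end{proof}

\end{document}
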